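\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Minimal surfaces with thin obstacles]{A short proof of the regularity of minimal surfaces with thin obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Real and Serra proved that perimeter minimizers with a thin obstacle are $C^{1,1/2-}$ up to the edge of the obstacle, in every dimension. We give a short proof of this theorem, and of their improvement of closeness, for general $C^{1,1}$ obstacles.

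We identify blow-ups by a first variation that turns the surface about the edge, so no dimension reduction is needed. In the linearization, the mean value inequality replaces the Harnack inequalities. The regularity theory of thick obstacle problems is not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimal surfaces with thin obstacles}
Let $n\ge2$, let $\Phi$ be a $C^{1,1}$ diffeomorphism of $\R^n$, and put
\[
O=\{x_{n-1}=0,\ x_n\le0\},\qquad L=\{x_{n-1}=x_n=0\},\qquad \OO=\Phi(O),\qquad \de\OO=\Phi(L).
\]
This paper is about sets $E$ of least perimeter in $B_1$ among those that contain the hypersurface $\OO$. The question is how $\de E$ behaves at a \emph{contact point}, that is, at a point of $\de E\cap\de\OO$.

The problem goes back to De Giorgi \cite{DG}, and De Acutis \cite{DeA} proved $C^1$ regularity near $\OO\setminus\de\OO$. Regularity at contact points is due to Fern\'andez-Real and Serra \cite{FRS}. More is known for Lipschitz graphs. Focardi and Spadaro \cite{FS} reached the optimal exponent $1/2$ for flat obstacles, Di Fazio and Spadaro \cite{DFS} treated general quasilinear operators, and Stanbury \cite{Sta} recently found another approach through multi-valued functions. In these works the solution is a graph from the start. For the parametric problem, the only earlier proof we know is that of \cite{FRS}. Our aim is to give a simpler one.

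\subsection{Wedges and the notion of solution}
We write
\[
x=(y,z)\in\R^{n-2}\times\R^2,\qquad z=r(\sin\omega,\cos\omega),
\]
where the angle $\omega\in(-\pi,\pi)$ is defined on $\R^n\setminus O$. A \emph{wedge} is a closed convex set of the form
\[
\Lambda_{\gamma,\theta}=\R^n\setminus\big\{|\omega-\gamma|<\tfrac\pi2+\theta\big\},\qquad \theta\ge0,\quad |\gamma|+\theta\le\tfrac\pi2 .
\]
Every wedge contains $O$. It is a half-space if $\theta=0$, and it is $O$ itself if $\theta=\pi/2$.

The perimeter does not see the null set $\OO$. Following \cite[Definition 1.3]{FRS}, one therefore thickens $O$ to $\Lambda^\delta=\Lambda_{0,\pi/2-\delta}$. We say that $E$ is a \emph{$\delta$-solution} if it contains $\Phi(\Lambda^\delta)$ in $B_1$ and minimizes $P(\,\cdot\,;B_1)$ among the sets that do so and agree with $E$ outside $B_1$. A \emph{solution} is an $L^1(B_1)$ limit of $\delta_k$-solutions with $\delta_k\downarrow0$. Boundaries are measure theoretic: $x\in\de E$ means that $0<|E\cap B_t(x)|<|B_t|$ for all $t>0$.

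\subsection{The results}
The main theorem is \cite[Theorem 1.1]{FRS}, in the precise form given in Corollary 1.10 and Remark 1.12 of that paper.

\begin{thm}\label{thm.main}
Let $n\ge2$, let $E$ be a solution, and let $x_\circ\in\de E\cap\de\OO\cap B_1$. Let $\alpha\in(0,\frac12)$. Then one of the following holds in a neighborhood of $x_\circ$.
\begin{enumerate}
\item[(a)] In suitable affine coordinates $(y,s,h)$, in which $L=\{s=h=0\}$, the set $\Phi^{-1}(E)$ is the subgraph $\{h\le v(y,s)\}$ of a continuous function that is $C^{1,\alpha}$ up to $\{s=0\}$ from either side. Moreover $v\ge0$ on $\{s=0\}$, and $\nabla v$ is continuous across $\{s=0\}\cap\{v>0\}$.
\item[(b)] $\de E$ is the union of two hypersurfaces with boundary $\de\OO$, which meet only there and are $C^{1,\beta}$ up to the boundary for every $\beta<1$. If $\OO$ is minimal, so are they. If in addition $\de\OO$ is $C^{m,\beta}$, with $m\ge2$ and $0<\beta<1$, then they are $C^{m,\beta}$ up to the boundary.
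\end{enumerate}
\end{thm}

We say that a set $E$ is \emph{$\eps$-close} to a wedge $W$ in a ball $B$ if every point of $(E\triangle W)\cap B$ lies within distance $\eps$ of $\de W$. On the way to Theorem \ref{thm.main} we also reprove \cite[Theorem 1.5]{FRS}.

\begin{thm}[Improvement of closeness]\label{thm.imp}
For each $\alpha\in(0,\frac12)$ there are $\eps_\circ,\rho_\circ>0$, depending only on $n$ and $\alpha$, with the following property. Let $0<\eps<\eps_\circ$, and suppose that $\Phi(0)=0$, $D\Phi(0)={\rm id}$ and $|D^2\Phi|\le\eps^{3/2}$. Let $E$ be a $\delta$-solution, for some $\delta>0$, with $0\in\de E$. If $E$ is $\eps$-close to a wedge in $B_1$, then it is $\eps\rho_\circ^{1+\alpha}$-close to a wedge in $B_{\rho_\circ}$.
\end{thm}

\subsection{On the proof}
The outline is that of \cite{FRS}: a solution is close to a wedge at some scale, and closeness improves at smaller scales. We also take from that paper the quadratic barriers, the dichotomy between flat and non-flat wedges, and the linearization to the Signorini problem by Savin's vertical rescaling \cite{Sav}. The following three steps are different.

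\smallskip
\emph{Blow-ups.} In \cite{FRS}, cones are classified by induction on the dimension. The argument, which uses an observation of C.~Mooney, relies on the full $\eps$-regularity theorem and on Hopf's lemma. We use instead that the surface does not cross the obstacle, so that $\omega$ is single valued on it. The first variation along $-\omega\,\de_\omega$, together with the monotonicity formula, shows at once that the limit depends only on $\omega$. Rotations about the edge were used to study boundary tangent cones by Allard \cite{All75} and by Hardt and Simon \cite{HS}, and our computation is in that tradition.

\smallskip
\emph{Flat wedges.} In \cite{FRS}, compactness of the vertical rescalings comes from three Harnack inequalities and an iteration with four cases. We prove no oscillation decay. We take the upper and lower relaxed limits of Barles and Perthame \cite{BP}. These agree off the edge by interior regularity, and then on the edge by the mean value inequality. The last step is modelled on the classical proof of continuity in the obstacle problem; see \cite{Caf}.

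\smallskip
\emph{Non-flat wedges.} In \cite{FRS}, these are treated through interior and boundary regularity for thick obstacle problems. We use only that the surface has bounded mean curvature off the contact set, and we linearize to the Dirichlet problem. One improvement statement then covers all wedges and is iterated without distinguishing cases.

\smallskip
We quote two regularity theorems: Allard's interior theorem and the $C^{1,1/2}$ estimate for the linear Signorini problem. Both are stated in Section \ref{sec.2}. Otherwise we use only textbook facts on sets of finite perimeter \cite{Mag} and on linear elliptic equations \cite{GT}. No result of \cite{FRS} is used.

\subsection{Organization of the paper}
Section \ref{sec.2} collects the preliminaries, and Section \ref{sec.3} contains the barrier argument. We prove the improvement of closeness in Section \ref{sec.4} and iterate it in Section \ref{sec.5}. Section \ref{sec.6} treats blow-ups and completes the proof of Theorem \ref{thm.main}.

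\section{Notation and preliminary results}\label{sec.2}

\subsection{Conventions and notation}
Unless we say otherwise, $C$ and $c$ are positive constants depending only on $n$, and ``small'' means smaller than such a constant. We write $B'_\rho$ for balls in $\R^{n-1}$, and $a^\pm=\max\{\pm a,0\}$. When $n=2$ the variable $y$ is absent.

The \emph{faces} of $W=\Lambda_{\gamma,\theta}$ are the closed half-hyperplanes $\Pi_\pm$ that leave $L$ at the angles $\omega_\pm=\gamma\pm(\frac\pi2+\theta)$. We use two kinds of orthonormal coordinates $(y,s,h)=(\xi,h)$:
\begin{itemize}
\item the \emph{coordinates of the face} $\Pi_\pm$, given by $s=r\cos(\omega_\pm-\omega)$ and $h=\pm r\sin(\omega_\pm-\omega)$, in which the face is $\{h=0,\ s\ge0\}$;
\item the \emph{central coordinates}, given by $s=r\sin(\omega-\gamma)$ and $h=r\cos(\omega-\gamma)$.
\end{itemize}
In both, $W\subset\{h\le0\}$. We straighten the obstacle once and for all.

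\begin{defi}
A set $F$ is an \emph{$(\eta,\kappa)$-minimizer} if there are a $C^{1,1}$ diffeomorphism $\Phi$ with $|D\Phi-{\rm id}|\le\eta$ and $|D^2\Phi|\le\kappa$ in $B_1$, and a wedge $\Lambda$ containing $O\setminus L$ in its interior, such that $\Lambda\cap B_1\subset F$ and
\[
P\big(\Phi(F);\Phi(B_1)\big)\le P\big(\Phi(F');\Phi(B_1)\big)\qquad\text{whenever }\Lambda\cap B_1\subset F',\quad F\triangle F'\Subset B_1 .
\]
We write $G=B_1\setminus F$ for the complement and $\Gamma=\de F\cap L$ for the contact set.
\end{defi}

The numbers $\eta$ and $\kappa$ will always be small, and no constant will depend on $\Lambda$. If $p\in L$ and $B_\rho(p)\subset B_1$, then $(F-p)/\rho$ is an $(\eta,\rho\kappa)$-minimizer. As usual, the density estimates below allow us to take $F$ closed, with topological and measure theoretic boundaries that agree. Note that $\overline G\cap O\subset L$. We write $\nu$ for the outer normal of $F$.

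A \emph{piece} of $G$ in a ball is a set that, near each point of the ball, coincides either with $G$ or with the empty set. For example, $G\cap\{\omega>a\}$ is a piece of $G$ in every ball that misses $L\cup\{\omega=a\}$. Pieces let us separate two sheets of $\de F$ on opposite sides of the obstacle.

\subsection{Preliminary results}
The two quoted theorems are the following.

\begin{thm}[Allard \cite{All72}; see {\cite[\S\S22--23]{Sim}}]\label{thm.allard}
Let $\Sigma\subset B_1\cap\{|x_n|\le\sigma\}$ be an $(n-1)$-rectifiable set, taken with multiplicity one, whose generalized mean curvature is bounded by $\sigma$ in $B_1$. Suppose that $\sigma$ is small, that $\HH^{n-1}(\Sigma)\le\frac32|B_1'|$, and that $0$ lies in the support of $\HH^{n-1}|_\Sigma$. Then in $B_c$ this support is the graph over $\{x_n=0\}$ of a function with $C^{1,1/2}$ norm at most $C\sigma$.
\end{thm}

\begin{thm}[Athanasopoulos--Caffarelli \cite{AC}]\label{thm.AC}
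Let $u(y,s)$ be bounded, continuous and superharmonic in $B_1'$, nonnegative on $\{s=0\}$, and harmonic outside $\{s=0,\ u=0\}$. Then the $C^{1,1/2}$ norm of $u$ on each of the sets $B'_{1/2}\cap\{\pm s\ge0\}$ is at most $C\sup|u|$.
\end{thm}

Theorem \ref{thm.AC} is usually stated for $u$ even in $s$. The general case follows because the odd part of $u$ is harmonic, by reflection.

\begin{lem}\label{lem.basic}
Let $F$ be an $(\eta,\kappa)$-minimizer. Then $\Phi(\de F)$ has generalized mean curvature bounded by $C\kappa$ in $\Phi(B_1\setminus\Gamma)$. Moreover,
\begin{equation}\label{eq.basic}
\int_{\de^*A}\varphi\le\int_A\big(|\nabla\varphi|+\lambda\varphi\big)\qquad\text{for all Lipschitz $\varphi\ge0$ with compact support in $U$},
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $A=\Phi(G)$, $U=\Phi(B_1)$ and $\lambda=0$;
\item[(ii)] $A=\Phi(F)$, $U=\Phi(B_1\setminus\Lambda)$ and $\lambda=0$;
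\item[(iii)] $A=\Phi(F)$, $U$ is some neighborhood of a given point of $\Phi(\de F\setminus L)$, and $\lambda=C\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E=\Phi(F)$ and $N=\Phi(\Lambda)$. In a small neighborhood $U$ of a point of $\Phi(\de F\setminus L)$, the set $N$ is either empty or equal to $\{\ell\circ\Phi^{-1}\le0\}$ with $\ell$ linear. In the second case, the unit normal to the level sets of $\ell\circ\Phi^{-1}$ is a Lipschitz field whose divergence is bounded by $C\kappa$. If $E\triangle E'\Subset U$, then minimality, submodularity and the divergence theorem give
\[
P(E;U)\le P(E'\cup N;U)\le P(E';U)+P(N;U)-P(E'\cap N;U)\le P(E';U)+C\kappa|E\setminus E'| .
\]
Taking for $E'$ the image of $E$ under a flow, we get the mean curvature bound in $U$. A partition of unity gives it in $\Phi(B_1\setminus\Gamma)$.

In all three cases we can now compare $A$ with $A\setminus\{\varphi>t\}$. For a.e.\ $t>0$ this yields
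\[
P(A;\{\varphi>t\})\le\HH^{n-1}(A\cap\{\varphi=t\})+\lambda|A\cap\{\varphi>t\}|.
\]
Integrating in $t$ gives \eqref{eq.basic}.
\end{proof}

In the straightened variables, case (i) reads
\begin{equation}\label{eq.sub}
\int_{\de^*G}\varphi\le(1+C\eta)\int_G|\nabla\varphi| .
\end{equation}
Only the values of $\varphi$ on $\overline G$ matter here, and multiplying a bounded $\varphi$ by $\min\{1,(r/t-1)^+\}$ adds at most $O(t)$ to the right side. So \eqref{eq.sub} holds for every bounded $\varphi\ge0$ that vanishes near $\de B_1$ and is locally Lipschitz on $\overline G\setminus L$. In particular, pieces of $G$ inherit \eqref{eq.sub}.

Radial test functions give $P(F;B_t(x))\le Ct^{n-1}$ whenever $B_{2t}(x)\subset B_1$. If $G'$ is a piece of $G$ in $B_d(x)\subset B_1$ and $m(t)=|G'\cap B_t(x)|$, they also give $P(G';B_t(x))\le Cm'(t)$ for a.e.\ $t<d$. Hence $m^{1-1/n}\le Cm'$, by the isoperimetric inequality. The same reasoning applies in case (ii), and we obtain the density estimates
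\begin{equation}\label{eq.dens}
|G'\cap B_d(x)|\ge cd^n\ \text{ if }x\in G',\qquad\quad |F\cap B_d(x)|\ge cd^n\ \text{ if }x\in F,\ B_d(x)\subset B_1\setminus\Lambda .
\end{equation}

Next is the usual viscosity property of minimizers; compare \cite{CC}.

\begin{lem}\label{lem.touch}
Let $(\xi,h)$ be any orthonormal coordinates, and let $q(\xi)$ be a quadratic polynomial with $\Delta q<0$. Let $\eta$ be small in terms of $n$, $\Delta q$ and a bound for the coefficients of $q$. If $F$ is an $(\eta,\eta\eps)$-minimizer with $0<\eps\le\eta$, then in $B_1$ the function $w=h-\eps q(\xi)$ has no local maximum on $\overline G$, and no local maximum on $F$ outside $L$.
\end{lem}

\begin{proof}
Suppose that $p$ is such a maximum. Then $p\in\de F$, because $\nabla w\ne0$. Put $f=(w-|x-p|^4)\circ\Phi^{-1}$ and $X=\nabla f/|\nabla f|$. Near $\Phi(p)$ the field $X$ is Lipschitz, and
\[
\dv X=-\eps\Delta q+O(\eta\eps)>C\eta\eps\quad\text{a.e.}
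\]
Let $A$, $U$ and $\lambda$ be as in case (i) or (iii) of Lemma \ref{lem.basic}, respectively. The maximum of $f$ on $\overline A$ at $\Phi(p)$ is strict. So for $t$ slightly below $w(p)$ we may use $\varphi=(f-t)^+$, localized near $\Phi(p)$, in \eqref{eq.basic}:
\[
\int_A\big(|\nabla\varphi|+\varphi\dv X\big)=\int_A\dv(\varphi X)\le\int_{\de^*A}\varphi\le\int_A\big(|\nabla\varphi|+\lambda\varphi\big).
\]
This is impossible, since $\dv X>\lambda$ and $\int_A\varphi>0$.
\end{proof}

\begin{lem}\label{lem.int}
Let $F$ be an $(\eta,\kappa)$-minimizer, and let $G'$ be a piece of $G$ in a ball $B_d(p)\subset B_1\setminus\Gamma$. Suppose that, in orthonormal coordinates $(\xi,h)$ centered at $p$,
\[
\{h>\sigma d\}\subset G'\subset\{h>-\sigma d\}\quad\text{in }B_d(p),
\]
where $\sigma$ is small and $\kappa d\le\sigma$. Then $G'=\{h>v(\xi)\}$ in $B'_{d/2}\times(-\frac d2,\frac d2)$, and
\[
\sup|\nabla v|+d^{1/2}[\nabla v]_{C^{0,1/2}}\le C\sigma .
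\]
\end{lem}

\begin{proof}
We may take $d=1$ and $p=0$. Testing \eqref{eq.sub} for $G'$ with $\psi(\xi)\min\{1,(2-|h|/\sigma)^+\}$ gives
\[
\int_{\de^*G'}\psi\le(1+C\eta)\int_{\R^{n-1}}\big(\psi+C\sigma|\nabla\psi|\big).
\]
So in balls of radius $1/16$ centered in $B_{3/4}$, the area of $\de^*G'$ is at most $5/4$ times that of an equatorial disc. The map $\Phi$ differs from an affine map by $O(\sigma)$ in $C^{1,1}$. By Lemma \ref{lem.basic}, Theorem \ref{thm.allard} therefore applies to $\Phi(\de^*G')$, with $C\sigma$ in place of $\sigma$. Pulling back, we find that in a ball of radius $c$ about each point of $\de G'\cap B_{3/4}$, the set $\de G'$ is a graph over $\{h=0\}$ with $C^{1,1/2}$ norm at most $C\sigma$. Every vertical segment across the slab $\{|h|\le\sigma\}$ meets $\de G'$, and $\sigma\ll c$. Hence these graphs form a single graph.
\end{proof}

\section{A barrier and the dichotomy}\label{sec.3}

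The next lemma turns closeness in distance into closeness in angle. It corresponds to \cite[Lemmas 3.2 and 3.3]{FRS}.

\begin{lem}\label{lem.trap}
There are dimensional constants $\eta_0$ and $C_0$ with the following property. Let $0<\eps\le\eta_0$, and let $F$ be an $(\eta_0,\eta_0\eps)$-minimizer that is $\eps$-close to $W=\Lambda_{\gamma,\theta}$ in $B_1$. Then, in $B_{1/2}$:
\begin{enumerate}
\item[(i)] $G\subset\{|\omega-\gamma|<\frac\pi2+\theta+C_0\eps\}$;
\item[(ii)] if $\theta\ge C_0\eps$, then $F\subset\Lambda_{\gamma,\theta-C_0\eps}$, and in particular $\Gamma=L$.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the coordinates of $\Pi_+$; the other face is treated in the same way. Fix $y_0$ with $|y_0|<1/2$. For a large dimensional constant $M$, put $C_0=(n+1)M$ and
\[
q=M\big(|y-y_0|^2+(n+1)s-ns^2\big).
\]
Then $\Delta q=-4M$, and for $|s|\le1$,
\begin{equation}\label{eq.q}
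q\ge M\big(|y-y_0|^2+s^2\big)-2C_0s^-,\qquad q(y_0,s)\le C_0s .
\end{equation}
Note also that $|y-y_0|^2+s^2\ge1/32$ on $\de B_{3/4}\cap\{|h|\le1/8\}$.

(i) Put $G'=G\cap\{\omega>\omega_+\}$. Given $x\in G'\cap B_{7/8}$, let $d=\min\{\dist(x,\Pi_+),1/8\}$. In $B_d(x)$ the set $G'$ is a piece of $G$. It is contained in $W\setminus F$, so it lies within $\eps$ of $\de W$. By \eqref{eq.dens} we have $cd^n\le C\eps d^{n-1}$, that is, $d\le C\eps$. Hence $-C\eps\le h\le0$ and $s\ge-C\eps$ on the set $K=\overline{G'}\cap\overline{B_{3/4}}$.

By \eqref{eq.q}, the function $w=-h-\eps q$ is nonpositive on $K\cap\Pi_+$. It is also nonpositive on $K\cap\de B_{3/4}$, if $M$ is large and $\eps$ is small. Near every other point of $K$, the sets $K$ and $\overline G$ coincide. So $w\le0$ on $K$, by Lemma \ref{lem.touch}. Taking $y=y_0$, which was arbitrary, we get $0\le-h\le C_0\eps s$ on $G'\cap B_{1/2}$. This proves (i).

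(ii) If $\theta\ge C_0\eps$, then $h+2C_0\eps s^-\le0$ on $W$, and so $h+2C_0\eps s^-\le2\eps$ on $F\cap B_1$. By \eqref{eq.q}, the function $w=h-\eps q$ satisfies
\[
w\le2\eps-M\eps\big(|y-y_0|^2+s^2\big)\quad\text{on }F\cap B_1.
\]
If $M\ge64$, it follows that $w\le0$ on $F\cap\de B_{3/4}\cap\{h\ge-1/8\}$. Clearly $w\le0$ also on $L$ and where $h<-1/8$. So $w\le0$ on $F\cap B_{3/4}$, by Lemma \ref{lem.touch}. Taking $y=y_0$, we get $h\le C_0\eps s$ on $F\cap B_{1/2}$. The two half-spaces obtained in this way from the two faces intersect in a subset of $\Lambda_{\gamma,\theta-C_0\eps}$.
\end{proof}

Once $W$ is fixed, we write
\[
\Sigma_\pm=\de F\cap\{\pm(\omega-\gamma)\ge0\},\qquad\text{so that}\qquad \de F\setminus\Gamma=\Sigma_+\cup\Sigma_- .
\]

\begin{cor}\label{cor.sheets}
In the setting of Lemma \ref{lem.trap}, suppose that $\theta\ge C_0\eps$. In the coordinates of $\Pi_\pm$, the part of $\Sigma_\pm\cap B_{1/2}$ that lies over $B'_{1/4}$ is a graph $\{h=v_\pm(y,s),\ s>0\}$. It satisfies
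\[
|v_\pm|\le C\eps s,\qquad|\nabla v_\pm|\le C\eps,\qquad[\nabla v_\pm]_{C^{0,1/2}(B'_{s/4}(y,s))}\le C\eps s^{-1/2}.
\]
\end{cor}

\begin{proof}
Let $p=(y,s,0)\in\Pi_+\cap B_{1/4}$ with $s>0$. The ball $B_{s/2}(p)$ misses $L\cup\{\omega=\gamma\}$, so $G\cap\{\omega>\gamma\}$ is a piece of $G$ there. By Lemma \ref{lem.trap}, this piece satisfies the hypothesis of Lemma \ref{lem.int} with $\sigma=C\eps$, and $|\omega-\omega_+|\le C_0\eps$ on $\Sigma_+\cap B_{1/2}$. The claim follows, and $\Sigma_-$ is treated in the same way.
\end{proof}

\section{Improvement of closeness}\label{sec.4}

\begin{prop}\label{prop.imp}
There is a dimensional constant $C_1$ such that for every $\rho\in(0,\frac1{32})$ there is $\eta>0$ with the following property. Let $0<\eps\le\eta$, and let $F$ be an $(\eta,\eta\eps)$-minimizer with $0\in\de F$. If $F$ is $\eps$-close to a wedge in $B_1$, then it is $C_1\eps\rho^{3/2}$-close to a wedge in $B_\rho$.
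\end{prop}

\begin{proof}
Consider a sequence $F_k$ that satisfies the hypotheses with $\eps_k\le\eta_k\to0$ and with wedges $\Lambda_{\gamma_k,\theta_k}$. It is enough to prove the conclusion, with a dimensional constant, for large $k$ along a subsequence. We may assume that one of the following cases holds for all $k$.

\medskip\noindent
{\bf Case 1: $\theta_k\ge C_0\eps_k$.} Let $v_{k,\pm}$ be the functions of Corollary \ref{cor.sheets}. Along a subsequence, $v_{k,\pm}/\eps_k$ converge uniformly on $B'_{1/4}\cap\{s>0\}$ to functions $u_\pm$ with $|u_\pm|\le Cs$. By Lemma \ref{lem.touch}, no quadratic polynomial with negative Laplacian touches $u_\pm$ or $-u_\pm$ strictly from above. So $u_\pm$ are harmonic, and odd reflection gives $|u_\pm-a_\pm s|\le C\rho^2$ in $B'_{2\rho}\cap\{s>0\}$ for some numbers $a_\pm$.

Take the two half-hyperplanes bounded by $L$ that pass through the points of the two graphs above $(y,s)=(0,\rho)$. For large $k$ they lie within $C\eps_k\rho^2$ of the graphs over $B'_{2\rho}$. Their angles belong to $(-\pi,\pi)$ and differ by at least $\pi$, by Lemma \ref{lem.trap}(ii). So they are the faces of a wedge, and $F_k$ is $C\eps_k\rho^2$-close to this wedge in $B_\rho$.

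\medskip\noindent
{\bf Case 2: $\theta_k<C_0\eps_k$.} We use central coordinates. For $\xi=(y,s)\in B'_{1/4}$, and with $|h|\le1/4$, put
\[
\overline u_k(\xi)=\max\{h/\eps_k:(\xi,h)\in F_k\},\qquad\underline u_k(\xi)=\min\{h/\eps_k:(\xi,h)\in\overline{G_k}\}.
\]
By closeness and Lemma \ref{lem.trap}(i),
\begin{equation}\label{eq.bounds}
-C|s|\le\underline u_k\le\overline u_k\le1 .
\end{equation}
On each compact subset of $B'_{1/4}\setminus\{s=0\}$, Lemma \ref{lem.int} shows that $\underline u_k$ and $\overline u_k$ coincide for large $k$ and are uniformly Lipschitz. We pass to a subsequence along which they converge there, and define
\[
\overline u(\xi)=\limsup_{k\to\infty,\ \xi'\to\xi}\overline u_k(\xi'),\qquad\underline u(\xi)=\liminf_{k\to\infty,\ \xi'\to\xi}\underline u_k(\xi').
\]
These functions are upper and lower semicontinuous, respectively. We have $\underline u\le\overline u$, with equality off $\{s=0\}$.

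Suppose that $\overline u-q$ has a strict local maximum at $\xi$, where $q$ is a quadratic polynomial. Along a subsequence, $\overline u_k-q$ then has local maxima at points $\xi_k\to\xi$ with $\overline u_k(\xi_k)\to\overline u(\xi)$. So $h-\eps_kq$ has a local maximum on $F_k$ at $(\xi_k,\eps_k\overline u_k(\xi_k))$. If $s\ne0$ at $\xi$, or if $\overline u(\xi)>0$, this point is not in $L$ for large $k$, and Lemma \ref{lem.touch} gives $\Delta q\ge0$. Therefore $\overline u$ is subharmonic outside $\{s=0,\ \overline u\le0\}$, and $\overline u^{\,+}$ is subharmonic in all of $B'_{1/4}$. The same argument, with $\overline{G_k}$ and $-h$ in place of $F_k$ and $h$, shows that $\underline u$ is superharmonic in all of $B'_{1/4}$.

Now let $\xi\in\{s=0\}$, and let $D=B'_t(\xi)$ be a small ball. Almost everywhere in $D$ we have $\overline u^{\,+}=\underline u^+\le\underline u+Ct$, by \eqref{eq.bounds}. The mean value inequalities give
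\[
\overline u(\xi)\le\frac1{|D|}\int_D\overline u^{\,+}\le\frac1{|D|}\int_D\underline u+Ct\le\underline u(\xi)+Ct .
\]
Letting $t\downarrow0$, we conclude that $\overline u=\underline u$ everywhere. Call this function $u$. It is continuous, and both $\overline u_k$ and $\underline u_k$ converge to it locally uniformly.

The function $u$ satisfies the hypotheses of Theorem \ref{thm.AC} in $B'_{1/4}$. Since $0\in\de F_k$, we have $u(0)=0$. Since $u\ge0$ on $\{s=0\}$, it follows that $\nabla_yu(0)=0$. The one-sided derivatives $a_\pm=\de_su(0^\pm)$ satisfy $a_+\le a_-$, because $u$ is superharmonic. Hence
\[
|u-\min\{a_+s,a_-s\}|\le C\rho^{3/2}\quad\text{in }B'_{2\rho}.
\]
For large $k$, then, $F_k$ agrees in $B_{2\rho}$ with the convex set $K_k=\{h\le\eps_k\min\{a_+s,a_-s\}\}$, except within distance $C\eps_k\rho^{3/2}$ of $\de K_k$. As $O\cap B_1\subset F_k$, a rotation about $L$ by an angle at most $C\eps_k\rho^{1/2}$ makes $K_k$ contain $O$. The rotated set is a wedge, and $F_k$ is $C\eps_k\rho^{3/2}$-close to it in $B_\rho$.
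\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.imp}]
We have $|\Phi(x)-x|\le\eps^{3/2}|x|^2$. So $2\Phi^{-1}(E)$ is an $(\eps^{3/2},\eps^{3/2})$-minimizer that is $4\eps$-close to a wedge in $B_1$. If $\eps$ is small in terms of $\rho$, we can apply Proposition \ref{prop.imp} with radius $4\rho$ and map back by $\Phi$. We find that $E$ is $C\eps\rho^{3/2}$-close to a wedge in $B_\rho$. It remains to choose $\rho_\circ$ with $C\rho_\circ^{3/2}<\rho_\circ^{1+\alpha}$.
\end{proof}

\section{Regularity of solutions close to a wedge}\label{sec.5}

In this section $\tau=1/100$, and constants may depend on $\alpha$. We do not assume that $0$ is a contact point.

\begin{prop}\label{prop.reg}
For each $\alpha\in(0,\frac12)$ there is $\eta_\alpha>0$ with the following property. Let $0<\eps\le\eta_\alpha$, and let $F$ be an $(\eta_\alpha,\eta_\alpha\eps)$-minimizer that is $\eps$-close to $W=\Lambda_{\gamma,\theta}$ in $B_1$.
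\begin{enumerate}
\item[(a)] If $\theta<C_0\eps$, then in central coordinates $F=\{h\le v(y,s)\}$ in $B_\tau$. The function $v$ is continuous, and its $C^{1,\alpha}$ norm on each of the sets $B'_\tau\cap\{\pm s\ge0\}$ is at most $C\eps$. Moreover $v\ge0$ on $\{s=0\}$, and $v$ is $C^1$ near every point of $\{s=0,\ v>0\}$.
\item[(b)] If $\theta\ge C_0\eps$, then the functions $v_\pm$ of Corollary \ref{cor.sheets} have $C^{1,\alpha}$ norm at most $C\eps$ on $B'_\tau\cap\{s\ge0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1: Iteration at contact points.} For two wedges put $\|W-W'\|=|\omega_+-\omega'_+|+|\omega_--\omega_-'|$. This is a constant multiple of the volume of $(W\triangle W')\cap B_1$. So if a set is $\sigma t$-close to both $W$ and $W'$ in a ball $B_t(p)$ with $p\in L$, then $\|W-W'\|\le C\sigma$.

Fix $\rho<1/32$ with $C_1\rho^{3/2}\le\rho^{1+\alpha}$, and let $p\in\Gamma\cap B_{1/8}$. By Proposition \ref{prop.imp} and induction, the sets $2\rho^{-j}(F-p)$ are $2\eps\rho^{j\alpha}$-close in $B_1$ to wedges $W_j$, with $W_0=W$. The hypothesis on $D^2\Phi$ persists, because its bound is multiplied by $\rho\le\rho^\alpha$ at each step. Since $\|W_{j+1}-W_j\|\le C\eps\rho^{j\alpha}$, the wedges converge to a wedge $W_p$, and
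\begin{equation}\label{eq.decay}
F\text{ is $C\eps t^{1+\alpha}$-close to $W_p$ in $B_t(p)$ for all }t\le\tfrac12 .
\end{equation}
Comparing two contact points $p,p'\in B_{1/8}$ at the scale $|p-p'|$, we also get
\begin{equation}\label{eq.wedges}
\|W_p-W\|\le C\eps,\qquad\|W_p-W_{p'}\|\le C\eps|p-p'|^\alpha .
\end{equation}
Let $\nu_p^\pm$ be the outer normals of the faces of $W_p$.

\medskip\noindent
{\bf Step 2: The normal is H\"older continuous on $\Sigma_\pm$.} If $\Gamma\cap B_{4\tau}=\varnothing$, then $\theta<C_0\eps$ by Lemma \ref{lem.trap}(ii), and Lemma \ref{lem.int} in $B_{4\tau}$ proves the proposition. So assume that $\Gamma$ meets $B_{4\tau}$.

Let $x\in\Sigma_\pm\cap B_{2\tau}$, let $p$ be a nearest point of $\Gamma$, and put $d=|x-p|\le6\tau$. We claim that $\de F$ is $C^1$ near $x$ and that
\begin{equation}\label{eq.normal}
|\nu(x)-\nu_p^\pm|\le C\eps d^\alpha,\qquad|\nu(x)-\nu(x')|\le C\eps|x-x'|^\alpha\quad\text{for }x'\in\Sigma_\pm\cap B_{d/8}(x).
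\end{equation}
By \eqref{eq.decay}, the set $(F-p)/(8d)$ is $\sigma$-close to $W_p=\Lambda_{\gamma_p,\theta_p}$ in $B_1$, with $\sigma=C\eps d^\alpha$. If $\theta_p<C_0\sigma$, we apply Lemma \ref{lem.int} to $G$ in the ball $B_d(x)$, which misses $\Gamma$. This gives \eqref{eq.normal}, since both $\nu_p^+$ and $\nu_p^-$ are within $C\sigma$ of the central direction of $W_p$. If $\theta_p\ge C_0\sigma$, then $L\cap B_{4d}(p)\subset\Gamma$ by Lemma \ref{lem.trap}(ii), and so $d=\dist(x,L)$. In this case \eqref{eq.normal} follows from Corollary \ref{cor.sheets} for $(F-p)/(8d)$. The signs of the sheets for $W_p$ and for $W$ match, because $\|W_p-W\|\le C\eps$.

Now take $x,x'\in\Sigma_\pm\cap B_{2\tau}$, with nearest contact points $p,p'$ at distances $d\ge d'$. If $|x-x'|<d/8$, we use the second estimate in \eqref{eq.normal}. Otherwise $|p-p'|\le17|x-x'|$, and we use the first estimate together with \eqref{eq.wedges}. In both cases
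\[
|\nu(x)-\nu(x')|\le C\eps|x-x'|^\alpha .
\]
Also, on $\Sigma_\pm\cap B_{2\tau}$ the normal $\nu$ is within $C\eps$ of the normal of $\Pi_\pm$.

\medskip\noindent
{\bf Step 3: Conclusion.} Part (b) follows at once. In case (a), let $e$ be the direction of the $h$-axis. Then $|\nu-e|\le C\eps$ on $(\de F\setminus\Gamma)\cap B_{2\tau}$, and $\HH^{n-1}(\Gamma)=0$. So in $B_{2\tau}$ the function $\chi_F$ is nonincreasing in every unit direction $e'$ with $e'\cdot e\ge C\eps$. Hence $F$ is the subgraph of a $C\eps$-Lipschitz function $v$. By Lemma \ref{lem.trap}(i), $\Sigma_\pm$ is the part of the graph over $\{\pm s\ge0\}$, with $\Gamma$ removed. So Step 2 gives the $C^{1,\alpha}$ bounds. Finally, $v\ge0$ on $\{s=0\}$ because $L\cap B_1\subset F$, and the points of the graph with $v>0$ do not belong to $\Gamma$.
\end{proof}

\section{Blow-ups and proof of the main theorem}\label{sec.6}

It remains to find a scale at which Proposition \ref{prop.reg} applies. This scale must be bounded below independently of the thickness of the obstacle.

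\begin{prop}\label{prop.blow}
For each $\eps\in(0,\frac14)$ there is $\kappa_*=\kappa_*(n,\eps)>0$ with the following property. Let $F$ be a $(\kappa_*,\kappa_*)$-minimizer with $D\Phi(0)={\rm id}$. Then for some $\rho\in[\kappa_*,1]$, either $B_\rho\subset F$, or $F$ is $\eps\rho$-close to a wedge in $B_\rho$.
\end{prop}

\begin{proof}
{\bf Step 1: Two first variations.} Let $F$ be a $(\kappa,\kappa)$-minimizer with $D\Phi(0)={\rm id}$, and put $\Sigma=\de^*F$. Let $X$ be a Lipschitz field with compact support in $B_1$, tangent to $L$ and smooth off $L$. Suppose that its flow maps $\Lambda$ onto a superset of $\Lambda$ for positive times. We have $P(\Phi(F);\Phi(B_1))=\int_\Sigma|{\rm cof}(D\Phi)\,\nu|$, where $|D\Phi-{\rm id}|\le\kappa|x|$ and $|D^2\Phi|\le\kappa$. So minimality gives
\begin{equation}\label{eq.var}
\int_\Sigma\dv_\Sigma X\ge-C\kappa\int_\Sigma\big(|x||DX|+|X|\big).
\end{equation}
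Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Below, $\zeta$ and $\zeta'$ are evaluated at $|x|/\rho$, where $\rho\le1/2$, and $\hat x=x/|x|$. Put
\[
I(\rho)=\rho^{1-n}\int_\Sigma\zeta,\qquad D(\rho)=\rho^{1-n}\int_\Sigma|\zeta'|\,\frac{|x|}\rho\,(\hat x\cdot\nu)^2 .
\]
The flow of $X=-\zeta x$ preserves $\Lambda$, and $\rho^{1-n}\int_\Sigma\dv_\Sigma X=\rho I'(\rho)-D(\rho)$. So \eqref{eq.var} gives the monotonicity formula $D(\rho)\le\rho I'(\rho)+C\kappa\rho$. Since $0\le I\le C$, we obtain
\begin{equation}\label{eq.mono}
\int_0^{1/2}D(\rho)\,\frac{d\rho}\rho\le C .
\end{equation}

Next let $J=(0,\dots,0,x_n,-x_{n-1})$ be the rotation field about $L$, and let $T=J/r$, so that $\nabla\omega=T/r$. We take
\[
X=-\zeta\,\omega\,J .
\]
To make $X$ Lipschitz, we replace $\omega$ by a smooth periodic function of $\omega$ that differs from it only for angles in the interior of $\Lambda$. This does not affect \eqref{eq.var}. The flow moves both faces of $\Lambda$ toward $\{\omega=0\}$, so it enlarges $\Lambda$. Since $\dv_\Sigma J=0$ and $J\cdot x=0$,
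\[
\dv_\Sigma X=-\zeta\big(1-(T\cdot\nu)^2\big)+\omega\,\frac{\zeta'}\rho\,(\hat x\cdot\nu)(J\cdot\nu).
\]
Now \eqref{eq.var} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq.rot}
\rho^{1-n}\int_{\Sigma\cap B_{\rho/2}}\big(1-(T\cdot\nu)^2\big)\le C\sqrt{D(\rho)}+C\kappa\rho .
\end{equation}

\medskip\noindent
{\bf Step 2: The limit is a union of sectors.} Suppose that for every large $k$ there is a counterexample to the proposition with $\kappa_*=1/k$. By \eqref{eq.mono}, we can choose $\rho_k\in[4/k,1/2]$ with $D(\rho_k)\le C/\log k$. Let $F_k$ be the counterexample dilated by $1/\rho_k$. By \eqref{eq.rot},
\[
\int_{\de^*F_k\cap B_{1/2}}\big(1-(T\cdot\nu)^2\big)\to0 .
\]
Along a subsequence, $G_k$ converges in $L^1(B_{1/2})$ to a set $G_\infty$ of finite perimeter. For every smooth field $Y\perp T$ with compact support in $B_{1/2}\setminus L$, the divergence theorem gives $\int_{G_\infty}\dv Y=0$. So $\chi_{G_\infty}$ depends only on $\omega$. Therefore $G_\infty=\{\omega\in\mathcal I\}$, where $\mathcal I$ is a finite union of open subintervals of $(-\pi,\pi)$ with disjoint closures.

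\medskip\noindent
{\bf Step 3: Each sector has opening at least $\pi$.} We show that a narrower sector could be shortened by cutting off its tip. Suppose that one of the intervals has length $2\phi<\pi$. Let $S$ be the corresponding sector, and let $e\in\R^2$ be its unit bisector. Choose a Lipschitz function $g\ge0$ on $(-\pi,\pi)$ that equals $1$ on this interval, vanishes on the others, and vanishes outside a concentric interval of length less than $\pi$. Fix a smooth function $\psi(y)\ge0$ with support in $\{|y|<1/4\}$ and $\int\psi=1$. For small $t>0$ put
\[
\varphi_0=\psi(y)\,(t-e\cdot z)^+,\qquad\varphi=\varphi_0\,g(\omega).
\]
Then $\varphi$ is admissible in \eqref{eq.sub}, and $|\nabla\varphi|$ is integrable. So the total variation of $\varphi\chi_{G_k}$ is at most $(2+o(1))\int_{G_k}|\nabla\varphi|$. These functions converge in $L^1$ to $\varphi_0\chi_S$, whose total variation is $\int_{\de S}\varphi_0+\int_S|\nabla\varphi_0|$. By lower semicontinuity,
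\[
\frac{t^2}{\cos\phi}=\int_{\de S}\varphi_0\le\int_S|\nabla\varphi_0|\le t^2\tan\phi+O(t^3).
\]
This is false for small $t$, since $\sin\phi<1$.

\medskip\noindent
{\bf Step 4: Conclusion.} By Step 3, either $\mathcal I$ is empty or it is a single interval of length at least $\pi$. In the first case, \eqref{eq.dens} gives $B_{1/4}\subset F_k$ for large $k$.

In the second case, the complement of $\{\omega\in\mathcal I\}$ is a wedge $W$, and $|(F_k\triangle W)\cap B_{1/2}|\to0$. The obstacles $\Lambda_k$ are wedges contained in $F_k$, so in $B_{1/2}$ they lie within distance $o(1)$ of $W$. Suppose that a point $x_k\in(F_k\triangle W)\cap B_{1/4}$ is farther than $\eps/4$ from $\de W$. For large $k$, the first estimate in \eqref{eq.dens} applies in $B_{\eps/8}(x_k)$ if $x_k\in W$, and the second applies if $x_k\notin W$. Either way $|(F_k\triangle W)\cap B_{1/2}|\ge c\eps^n$, which is false for large $k$. So $F_k$ is $\frac\eps4$-close to $W$ in $B_{1/4}$.

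In both cases the conclusion holds with $\rho=\rho_k/4\ge1/k$, a contradiction.
\end{proof}

\begin{rem}
If $\Phi={\rm id}$ and $F\neq\R^n$ is a cone, Proposition \ref{prop.blow} says that $F$ is arbitrarily close to a wedge in $B_1$. So $F$ is a wedge. This is the classification of cones in \cite[Proposition 1.9]{FRS}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $E_k\to E$ be $\delta_k$-solutions, with $\delta_k\downarrow0$.

\medskip\noindent
{\bf Step 1: Uniform estimates.} Put $p=\Phi^{-1}(x_\circ)$ and $A=D\Phi(p)$. After a rigid motion we may assume that $x_\circ=0$ and $A(O)=O$. We replace $\Phi$ by $\Phi(p+A^{-1}\,\cdot\,)$, and $\Lambda^{\delta_k}$ by the wedge $A\Lambda^{\delta_k}$. Then $\Phi(0)=0$ and $D\Phi(0)={\rm id}$. After a dilation, the sets $F_k=\Phi^{-1}(E_k)$ are $(\kappa,\kappa)$-minimizers, with $\kappa$ as small as we wish and independent of $k$. We take $\eps=\eta_\alpha$ and $\kappa\le\min\{\kappa_*(n,\eps),\eta_\alpha\eps\}$.

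Since $0\in\de E$, the inclusion $B_{\kappa_*}\subset F_k$ fails for large $k$. By Proposition \ref{prop.blow}, there are $\rho_k\in[\kappa_*,1]$ such that Proposition \ref{prop.reg} applies to $F_k/\rho_k$. So in the fixed ball $B_{\tau\kappa_*}$, each $F_k$ is bounded by one or two graphs with uniform $C^{1,\alpha}$ estimates. Along a subsequence, the same alternative holds for all $k$, the wedges converge, and the graphs converge in $C^1$ on closed half-balls.

If alternative (a) holds, it passes to the limit and gives (a) of the theorem. Indeed, the jump of $\de_sv_k$ across $\{s=0\}$ converges uniformly, and it vanishes where $v_k>0$.

\medskip\noindent
{\bf Step 2: In alternative (b) the sheets do not collapse.} Here $E$ is, near $0$ and up to a null set, the region between two $C^{1,\alpha}$ hypersurfaces $S_+$ and $S_-$ with boundary $\de\OO$. They are the limits of the images under $\Phi$ of the two sheets of $\de F_k$. Write either sheet of $\de E_k$ locally as the graph of a function $f$, with $E_k$ below it. Since enlarging $E_k$ cannot lower its perimeter, and by Lemma \ref{lem.basic},
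\begin{equation}\label{eq.H}
-C\kappa\le\dv\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}\le0
\end{equation}
in the sense of distributions. These inequalities pass to $S_\pm$.

Outside $\de\OO$, the sheets $S_+$ and $S_-$ can meet only on $\OO$. Near a common point they are ordered graphs over the same hyperplane. By \eqref{eq.H}, the upper function minus the lower one is a nonnegative weak supersolution of a linear uniformly elliptic equation. So the sheets coincide near that point \cite[Theorem 8.19]{GT}. Thus, for small $t$, the common points form an open and closed subset of the connected set $\Phi((O\setminus L)\cap B_t)$. If this subset were nonempty, $E$ would be null near $0$, contrary to $0\in\de E$. Hence $S_+$ and $S_-$ meet only along $\de\OO$, and $\de E=S_+\cup S_-$ near $0$.

\medskip\noindent
{\bf Step 3: Higher regularity in alternative (b).} Each of $S_\pm$ is the graph of a $C^{1,\alpha}$ function $f$ over a $C^{1,1}$ domain, with $C^{1,1}$ boundary values. By \eqref{eq.H} and difference quotients, $f\in W^{2,2}_{\rm loc}$. So $f$ is a strong solution of a linear equation $a_{ij}\de_{ij}f=b$, with $a_{ij}$ H\"older continuous up to the boundary and $b$ bounded. By the $L^p$ theory \cite[Chapter 9]{GT}, $f$ is in $W^{2,p}$ up to the boundary for all $p<\infty$. Hence it is $C^{1,\beta}$ for all $\beta<1$.

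The obstacles $\Phi(\Lambda^{\delta_k})$ shrink to $\OO$, so $S_\pm$ are minimal off $\OO$. Almost everywhere on $S_\pm\cap\OO$, their second derivatives agree with those of $\OO$. So if $\OO$ is minimal, then $b=0$. If also $\de\OO$ is $C^{m,\beta}$, the Schauder theory \cite[Chapter 6]{GT} shows that $S_\pm$ are $C^{m,\beta}$ up to the boundary.
\end{proof}

\begin{rem}
The neighborhood in Theorem \ref{thm.main} can be chosen independently of $\alpha$. Fix the one obtained for $\alpha=1/4$. At its other contact points the theorem applies with any $\alpha<1/2$. At its remaining points $\de E$ is a $C^{1,1/4}$ graph of bounded mean curvature, and so it is $C^{1,\beta}$ for all $\beta<1$.
\end{rem}

\end{document}
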